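\documentclass{amsart}
\usepackage{amssymb}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\numberwithin{equation}{section}
\newcommand{\T}{\mathcal T}
\newcommand{\Ss}{\mathcal S}
\newcommand{\ep}{\epsilon}
\newcommand{\diam}{\operatorname{diam}}

\title{Self-similar intersections of homogeneous Cantor sets with arbitrary codes}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Let $\Gamma$ be the $N$-part homogeneous Cantor set with ratio $\beta\in(1/(2N-1),1/N)$, and let $\T$ be the set of all $t$ for which $\Gamma\cap(\Gamma+t)$ is self-similar. Kong, Li and Dekking proved that the uniquely coded points of $\T$ form a set of positive dimension if $\beta<\alpha_c$, and a countable set if $\beta\ge\alpha_c$. We remove the uniqueness hypothesis. For every $\beta$, only countably many self-similar intersections occur up to translation. For transcendental $\beta$, the set $\T$ has the same dimension and the same critical point as its uniquely coded part. For $N\ge3$ we settle every $\beta\ge\alpha_c$: the set $\T$ is countable except along an explicit sequence $\beta_{k,d}\downarrow\alpha_c$, where its dimension is $\log2/(-(k+2)\log\beta)$. For $N=2$ these values are also exceptional, but they are not the only ones.
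\end{abstract}
\maketitle

\section{Introduction}

A nonempty compact set $F\subset\mathbb R$ is \emph{self-similar} if $F=\bigcup_i f_i(F)$ for finitely many contracting similarities $f_i$. No separation is required, and a single point is allowed. Fix $N\ge2$ and $\beta\in(1/(2N-1),1/N)$, and put
\[
q=\frac1\beta,\qquad M=\frac{N-1}{q-1},\qquad c=1-M,\qquad I=[-M,M].
\]
The \emph{$N$-part homogeneous Cantor set} is
\[
\Gamma=\Big\{\sum_{i\ge1}x_i\beta^i:\ x_i\in\{0,\dots,N-1\}\Big\}.
\]
This is the set of \cite{KLD} multiplied by $M$, and we scale translations in the same way. The intersection $\Gamma\cap(\Gamma+t)$ is nonempty exactly for $t\in I$. A \emph{code} of $t$ is a sequence $(t_i)$ in $D=\{0,\pm1,\dots,\pm(N-1)\}$ with $t=\sum t_i\beta^i$. We study
\[
\T=\{t\in I:\ \Gamma\cap(\Gamma+t)\text{ is self-similar}\},\qquad
\Ss=\{t\in\T:\ t\text{ has one code}\}.
\]

Self-similar intersections were characterized for the middle-third set in \cite{DHW} and for $\beta\le1/(2N-1)$ in \cite{LYZ}. In our range, uniquely coded $t$ were treated in \cite{ZLL} for $N=2$ and by Kong, Li and Dekking \cite{KLD} for all $N$. Related criteria appear in \cite{Kong,Mac,PP}. Kong, Li and Dekking also proved the following \cite[Theorem 5.1]{KLD}, where $\alpha_c=\big[N+1-\sqrt{(N-1)(N+3)}\,\big]/2$:
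\begin{equation}\label{KLD}
\dim_H\Ss>0\ \text{ if }\beta<\alpha_c,\qquad |\Ss|=\aleph_0\ \text{ if }\beta\ge\alpha_c .
\end{equation}
They asked what happens when $t$ has $p\ge2$ codes. Baker and Kong \cite{BK} studied the dimensions of the intersections for $t\in\Ss$ and $N=2$. They also gave an example of a point of $\T$ with a continuum of codes. We know of no earlier upper bound for the size of $\T$ in our range, where almost every $t$ has a continuum of codes.

In Section 2 we show that the intersection determines the moduli of the digits in all codes of $t$. In Section 3 we prove that for $t\in\T$ these moduli are generated by a finite graph (Theorem \ref{th:finite}). Hence $\dim_H\T\le\log2/\log q$, with equality for $\beta\le1/(N+1)$. In Section 4 we prove that $\dim_H\T=\dim_H\Ss$, and that \eqref{KLD} holds for $\T$, whenever $\beta$ is transcendental (Theorem \ref{th:trans}).

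Section 5 treats all $\beta\ge\alpha_c$. For $k\ge1$ and $1\le d\le N-1$, let $\beta_{k,d}$ be the positive root of
\begin{equation}\label{exc}
1-\beta=(N-1)(\beta+\dots+\beta^k)+d\beta^{k+1}.
\end{equation}
These numbers lie in $(\alpha_c,1/N)$ and tend to $\alpha_c$. Theorem \ref{th:main} shows that for $N\ge3$
\[
\T\text{ is uncountable}\iff\beta<\alpha_c\ \text{ or }\ \beta=\beta_{k,d}\text{ for some }k,d,
\]
and it gives the dimension at $\beta_{k,d}$. Some approximate values follow.
\begin{center}
\begin{tabular}{|c|c|c|c|c|}\hline
$N$&$\alpha_c$&$\beta_{1,N-1}$&$\beta_{2,N-1}$&$\beta_{3,N-1}$\\\hline
2&0.3820&0.4142&0.3926&0.3858\\\hline
3&0.2679&0.2808&0.2711&0.2688\\\hline
4&0.2087&0.2153&0.2100&0.2090\\\hline
\end{tabular}
\end{center}
In Section 6 we show that this equivalence is false for $N=2$. In that case we do not determine all the exceptional algebraic values.

\section{Geometrical description of $\Gamma\cap(\Gamma+t)$}

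For a word $w=w_1\dots w_n$ write $[w;r]=\sum_{i\le n}w_i\beta^i+\beta^nr$. Exponents on digits denote repetition, and $\bar d=-d$. A word $w\in D^n$ is \emph{admissible} for $t$ if $t=[w;r]$ with $r\in I$. We then call $r$ a \emph{remainder of $t$ at time $n$}. The admissible words are exactly the prefixes of codes.

\textbf{(P1)} Let $wd$ be admissible with remainder $r$. Then $w(d+1)$ is admissible if and only if $d<N-1$ and $r\ge c$. Likewise $w(d-1)$ is admissible if and only if $d>1-N$ and $r\le-c$. At most two digits can follow $w$, and they are consecutive.

If $t\ge0$, its admissible first digits are nonnegative. So a code of $t$ is determined by its \emph{moduli} $(|t_i|)$. Write $s\sim t$ if the codes of $s$ and of $t$ have the same set of sequences of moduli. A \emph{class} is an equivalence class of $\sim$. This relation corresponds to the translation equivalence of Pedersen and Phillips \cite{PP}.

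\textbf{(P2)} We have $t\sim-t$, and $\{0\}$ is a class. If $s\sim t$, then admissible words with the same moduli leave equivalent remainders. Equivalent points of the same sign have the same admissible first digits.

We center the intersection by setting $Z_t=2\big(\Gamma\cap(\Gamma+t)\big)-M-t$. Let $U_a$ be the progression of step $2$ from $-(N-1-a)$ to $N-1-a$. If $x,y\in\Gamma$ and $x-y=t$, put $t_i=x_i-y_i$ and $u_i=x_i+y_i-N+1$. This gives
\begin{equation}\label{Z}
Z_t=\Big\{\sum u_i\beta^i:\ u_i\in U_{|t_i|}\text{ for all }i,\text{ for some code }(t_i)\text{ of }t\Big\}.
\end{equation}
Thus $Z_t=-Z_t$ and $\max Z_t\le M-|t|$. A \emph{cell of level $n$} of $Z_t$ is a set $[u;Z_r]$, where $w\in D^n$ is admissible with remainder $r$ and $u_i\in U_{|w_i|}$. The cell is symmetric about its \emph{center} $[u;0]$. Distinct cells come from distinct level $n$ intervals of $\Gamma$ or of $\Gamma+t$, which gives the next property.

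\textbf{(P3)} The cells of level $n$ partition $Z_t$ and have diameter at most $2M\beta^n$. Their convex hulls are at least $2c\beta^n$ apart.

\begin{lemma}\label{decode}
$Z_s=Z_t$ if and only if $s\sim t$.
\end{lemma}
\begin{proof}
One direction is \eqref{Z}. For the other, it suffices by induction to recover from $Z_t$ the moduli of the admissible first digits and the corresponding sets $Z_r$. Let $a$ be the least modulus and $r$ the corresponding remainder. Since $M<1$,
\[
q\max Z_t=N-1-a+h,\qquad h=\max Z_r\in[0,1).
\]
This determines $a$ and $h$. By (P3), $Z_r=(qZ_t-(N-1-a))\cap[-h,h]$, so all cells of level $1$ with modulus $a$ are determined. Other points are present exactly when the modulus $a+1$ occurs. In that case the points between the two rightmost cells of modulus $a$ form one cell of modulus $a+1$.
\end{proof}

\section{The self-similar structure of $\Gamma\cap(\Gamma+t)$}

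\begin{theorem}\label{th:finite}
If $t\in\T$, then the remainders of $t$ lie in finitely many classes. If moreover $Z_t$ is not a single point, there is $\delta>0$ such that $|r|\le M-\delta$ for every remainder $r$.
\end{theorem}
\begin{proof}
If $Z=Z_t$ is a single point, then $Z_r=\{0\}$ for every remainder, and Lemma \ref{decode} applies. Otherwise take a generating system for $Z$. Since $Z=-Z$, we may assume that all its ratios are positive. Let $\mathcal F$ be the semigroup it generates. For $0<\rho<1$, let $\mathcal F_\rho$ be the set of distinct maps $f_{i_1}\circ\dots\circ f_{i_n}$ whose ratio is at most $\rho$ while that of $f_{i_1}\circ\dots\circ f_{i_{n-1}}$ exceeds $\rho$.

\emph{Step 1.} A nontrivial self-similar subset of $\mathbb R$ has Assouad dimension $1$ if its system fails the weak separation property \cite[Theorem 3.1]{FHOR}. The Assouad dimension of $Z$ is at most $\log N/\log q<1$, so this property holds. By \cite[Theorem 1]{Zer}, it implies that
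\[
\mathcal N(J)=\{f\in\mathcal F_\rho:\ f(Z)\cap J\ne\emptyset\}
\]
has bounded cardinality over all open intervals $J$ of length $\rho<1$. Following Feng and Lau \cite{FL}, choose $J$ for which it is largest. For $g\in\mathcal F$ we have $g\circ\mathcal N(J)\subseteq\mathcal N(gJ)$, so equality holds. Hence
\begin{equation}\label{open}
Z\cap g(J)=g(Z\cap J)\qquad(g\in\mathcal F).
\end{equation}

\emph{Step 2.} Let $v$ be the left endpoint of a cell contained in $J$. Choose $\kappa\in(0,1)$ with $(v-\kappa,v+\kappa)\subseteq J$ and $(v-\kappa,v)\cap Z=\emptyset$. As $Z$ is perfect, there is $v'\in Z$ with $0<v'-v<c\beta\kappa$. Fix $L$ with $\beta^L\kappa<v'-v$.

Let $g\in\mathcal F$ have ratio $\rho$, and let $n$ be least with $2\beta^n<\rho\kappa$. Let $C\supseteq C'$ be the cells of levels $n$ and $n+L$ that contain $g(v)$. By (P3) and \eqref{open}, both have left endpoint $g(v)$. Also $g(v')\in C\setminus C'$.

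For the same reasons, $g^{-1}(\max C)$ and $g^{-1}(\max C')$ are points of $Z$ followed by gaps of length at least $c\beta^{L+1}\kappa$. There are finitely many such points. So $h=\rho^{-1}\diam C$ and $h'=\rho^{-1}\diam C'$ lie in a finite set independent of $g$, and $h\ne h'$.

Now $\rho(h-h')/2$ is the difference between the centers of $C$ and $C'$. It therefore lies in $\beta^n$ times a fixed finite set, and so does $\rho$. Since $g(v)$ is the center of $C$ minus $\rho h/2$, we conclude that
\begin{equation}\label{rigid}
g(x)=\text{center}(C)+\beta^n\psi(x),
\end{equation}
where $\psi$ belongs to a fixed finite set of similarities.

\emph{Step 3.} Let $[u;Z_r]$ be a cell of level $l$. By (P3), it is the union of those sets $g(Z)$, $g\in\mathcal F_{c\beta^l}$, that meet it. For these $g$ the number $n-l$ is positive and bounded, and the center of $C$ is $[uu';0]$ with $u'\in D^{n-l}$. By \eqref{rigid}, $Z_r$ is a union of members of a fixed finite family of similar copies of $Z$. So there are finitely many sets $Z_r$, and Lemma \ref{decode} gives the first claim. Their diameters are bounded below, which gives the second because $\diam Z_r\le2(M-|r|)$.
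\end{proof}

For $t\in\T$, let $G_t$ be the finite graph whose vertices are the classes of the remainders of $t$. Each digit $d$ admissible for a remainder $r$ gives an edge labelled $|d|$ from the class of $r$ to that of $qr-d$. The moduli of the codes of $t$ are the labels of the infinite paths starting at the class of $t$.

\begin{corollary}\label{cor}
{\rm(1)} The set $\T$ is a countable union of classes.

{\rm(2)} We have $\dim_H\T\le\log2/\log q$. If $\beta\le1/(N+1)$, then $\dim_H\T=\dim_H\Ss=\log2/\log q$.

{\rm(3)} If $t\in\T$ has at most countably many codes, then it has a remainder in $\Ss$. The set of all such $t$ has dimension $\dim_H\Ss$, and it is countable if $\beta\ge\alpha_c$.
\end{corollary}
\begin{proof}
(1) There are countably many finite labelled graphs.

(2) A class lies in a set $\{\sum\pm a_i\beta^i\}$ with $(a_i)$ fixed, and such a set is covered by $2^n$ intervals of length $2M\beta^n$. If $q\ge N+1$, then $c\ge1/(q-1)$. By (P1), every sequence in $\{\pm1\}^{\mathbb N}$ that is not eventually constant is then a unique code. By \eqref{Z}, its value lies in $\Ss$.

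(3) No vertex of $G_t$ carries two different closed paths of the same length, since these would give a continuum of codes. So a terminal strongly connected component of $G_t$ is a single cycle. A remainder belonging to it has a unique code with periodic moduli, and lies in $\Ss$ by \eqref{Z}. Thus the set in question lies between $\Ss$ and $\bigcup_w[w;\Ss]$. Now apply \eqref{KLD}.
\end{proof}

Part (3) applies in particular to the points with exactly $p$ codes asked about in \cite{KLD}.

\section{The critical point for $\T$ when $\beta$ is transcendental}

\begin{theorem}\label{th:trans}
Suppose that $\beta$ is not a root of a nonzero integer polynomial with coefficients of modulus at most $2N-2$. Then every $t\in\T$ has at most countably many codes. Consequently $\dim_H\T=\dim_H\Ss$, and $\T$ is countable if and only if $\beta\ge\alpha_c$.
\end{theorem}

We shall add up many small displacements of comparable size, an idea taken from \cite{FHOR}. The next lemma supplies them. For a finite set $Y\subset\mathbb R$ and $y\in Y$, let $S(y)$ be the set of integers $i$ such that $\beta^{i+1}<|y-y'|\le\beta^i$ for some $y'\in Y$. Put $B=\lceil q^2\rceil$.

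\begin{lemma}\label{scales}
At most $B^m$ points $y\in Y$ have $|S(y)|\le m$.
\end{lemma}
\begin{proof}
Discard the other points, which only shrinks the sets $S(y)$, and use induction on $m$. The case $m=0$ is clear. Let $\beta^{i+1}<\diam Y\le\beta^i$. Every $S(y)$ contains $i$ or $i+1$. Cut $Y$ into at most $B$ pieces of diameter at most $\beta^{i+2}$. Within its piece, each point has at most $m-1$ scales.
\end{proof}

\begin{proof}[Proof of Theorem \ref{th:trans}]
Suppose that $t\in\T$ has uncountably many codes. Then some vertex of $G_t$ carries closed paths with different labels $A_0,A_1$ of the same length $\ell$. Replace $t$ by a remainder at this vertex. All its remainders have modulus at most $M-\delta$. Choose $\omega\in\{0,1\}^{\mathbb N}$ uniformly at random, and consider the code of $t$ with moduli $A_{\omega_1}A_{\omega_2}\dots$.

A \emph{$T$-block} is a set of positions $(n-\ell T,n]$, where $n$ is a multiple of $\ell T$. Fix the code before the block. The $2^T$ choices inside the block give a set $Y\subset I$ of remainders at time $n$. By the hypothesis on $\beta$ these are distinct. Their distances exceed $\beta^{k(T)}$, where $k(T)$ depends only on $T$ and $\beta$ and may be taken increasing.

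Let $y\in Y$ be the actual remainder, and put $\theta=1/(2\log_2B)$. Say that the block \emph{sees} an integer $\tau$ if $\tau-n\in S(y)$ and $\tau-n\ge\theta T/2$. By Lemma \ref{scales}, $|S(y)|>\theta T$ with probability at least $1-2^{-T/2}$. All elements of $S(y)$ are at least $-1$. So for large $T$, the expected number of integers seen by a $T$-block is at least $\theta T/4$.

Fix $n_0$ with $\beta^{n_0}<\delta$, and a large integer $J$. Choose large $T_1<\dots<T_J$ such that
\[
\theta T_1/2\ge n_0,\qquad \theta T_{i+1}/2\ge k(T_i)+\ell T_i .
\]
A $T_i$-block that sees $\tau$ lies in $(\tau-k(T_i)-\ell T_i,\ \tau-\theta T_i/2]$. Hence all blocks of these sizes that see the same $\tau$ are disjoint, and they end by time $\tau-n_0$.

Let $H$ be a large common multiple of the numbers $\ell T_i$. Among the blocks in $(0,H]$, the expected number of incidences between a block and an integer it sees is at least $JH\theta/(4\ell)$. All these integers lie in $[1,H+k(T_J)]$. So for some $\omega$, some $\tau$ is seen by at least $J\theta/(5\ell)$ disjoint blocks.

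Let $w$ be the prefix of length $\tau-n_0$ of this code, and put $r(w)=q^{\tau-n_0}(t-[w;0])$. In each of these blocks we can replace the digits so that $r(w)$ changes by an amount of modulus in $(\beta^{n_0+1},\beta^{n_0}]$. The changes add, and at least half of them have the same sign.

Make those replacements one at a time. If $J$ is large, $r(w)$ moves out of $I$ in steps smaller than $\delta$. At some stage, therefore, $M-\delta<|r(w)|\le M$. That word is admissible for $t$, contrary to the choice of $\delta$. The remaining claims follow from Corollary \ref{cor}(3) and \eqref{KLD}.
\end{proof}

\section{The exceptional values beyond the critical point}

\begin{theorem}\label{th:main}
{\rm(1)} If $N\ge2$ and $\beta=\beta_{k,d}$, then
\[
\dim_H\T\ge\frac{\log2}{(k+2)\log q},
\]
with equality when $N\ge3$.

{\rm(2)} If $N\ge3$ and $\beta\in[\alpha_c,1/N)$ is not one of the numbers $\beta_{k,d}$, then $|\T|=\aleph_0$.
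\end{theorem}

\begin{proof}[Proof of the lower bound in {\rm(1)}]
Let $X=\{\sum_{n\ge0}\pm\beta^{2+n(k+2)}\}$, a set of the stated dimension. By \eqref{exc} we have $q-N\ge\beta$. So $c=(q-N)/(q-1)\ge\beta^2/(1-\beta)$, and $X\subset(-c,c)$.

Up to sign, a point of $X$ is $x=[0\,1\,0^k;x']$ with $x'\in X$. By \eqref{exc}, also $x=[1\,\overline{(N-1)}{}^{\,k}\,\bar d;x']$. After its first digit, the first word leaves only remainders in $(-c,c)$. The second leaves negative remainders until it reaches $x'$. By (P1), these are the only admissible words of length $k+2$.

Their moduli do not depend on the sign of $x$, so $X$ lies in one class. Hence every cell of level $k+2$ is a similar copy of $Z_x$, and $X\subseteq\T$.
\end{proof}

By Corollary \ref{cor}(1), it remains to bound the size of a single class. For the rest of this section $N\ge3$ and $\beta\ge\alpha_c$. The latter is equivalent to $c\le\beta$. Put $E=(1+\beta)c$. We shall use
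\begin{equation}\label{num}
\begin{gathered}
c\le\beta<\tfrac13,\qquad c<0.27,\qquad E<0.36,\qquad qc>E,\\
N+2c<q\le N+1-c,\qquad (N-1)\beta>\tfrac12 .
\end{gathered}
\end{equation}

A \emph{pair} $(m,e)$ consists of a midpoint $m$ and a half-width $e>0$ whose \emph{ends} $m\pm e$ are equivalent points of $I$. It is \emph{split} if $|m|<e$. The \emph{flip} of a split pair with $m\ne0$ is the unsplit pair $(e,|m|)$.

If a pair is unsplit, its ends have the same admissible first digits, and hence so do all points between them. Each such digit $b$ gives a \emph{child} $(qm-b,qe)$. Iterating until split pairs are reached, we obtain the finite \emph{tree} of the pair, whose \emph{leaves} are split. An unsplit pair is \emph{simple} if its tree does not branch.

\begin{lemma}\label{pairs}
{\rm(a)} If $0\le x<y$ and $x\sim y$, then $y<2x$. Thus $|m|<e/3$ for split pairs, and $e<|m|/3$ for unsplit pairs.

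{\rm(b)} A leaf $(\mu,\ep)$ is reached by a nonzero digit $b$. If $b>0$, then $\mu-\ep>-c$, and also $\mu+\ep<c$ unless $b=N-1$. The case $b<0$ is symmetric.

{\rm(c)} A split pair $(\mu,\ep)$ with $\ep-|\mu|<c$ has $|\mu|<\beta c$ and $\ep<E$. This applies to every leaf, so all nodes of a tree other than the root have half-width less than $E$.

{\rm(d)} The leaf of a simple pair with $m>0$ is reached by a word $(N-1)^kd$ with $k\ge0$ and $d\ge1$. Moreover $m+e>\beta$.

{\rm(e)} Let $(\mu,\ep)$ be obtained from a split pair by the digit $0$. Then either both its ends lie in $(-c,c)$, or $\ep-|\mu|\ge c$. In the second case, if $\mu\ne0$, the flip of the parent has the two children $(\ep,|\mu|)$ and $(\ep-1,|\mu|)$.
\end{lemma}
\begin{proof}
(a) Apply the digit $0$ as long as it is admissible. Then let $b\ge1$ be the least admissible digit, so that $b-c<qx<qy\le b+1-c$. This suffices if $b\ge2$. If $b=1$, the digit $2$ is admissible for both points or for neither. So $qx$ and $qy$ both lie in $[1+c,2-c]$, or both lie in $(1-c,1+c)$. Now use $c<1/3$.

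(b) The digit $0$ preserves signs. If either inequality failed, then by (P1) a neighbouring digit would be admissible for only one end of the parent.

(c) By (a) and (b), every leaf has $\ep-|\mu|<c$ and $\ep<3c/2$. Now take any split pair with $\ep-|\mu|<c$ and $\mu\ne0$. If the tree of its flip has depth at least $2$, then $q^2|\mu|<3c/2$. Otherwise there is a leaf at depth $1$. As $q(\ep-|\mu|)<1$, part (b) shows that it is reached by the digit $1$ and that $q|\mu|<c$. In both cases $|\mu|<\beta c$, and so $\ep<E$.

(d) Suppose that the last digit is positive. Just before it, the upper end exceeds $\beta\ge c$. By (P1) the preceding digit, if there is one, must be $N-1$, and we repeat the argument. A negative last digit would give $m<0$.

(e) The digit $1$ is admissible for both ends of the flipped parent or for neither.
\end{proof}

Let $Q$ be the countable set consisting of $0$, $\pm M$ and the numbers $\pm[(N-1)^kd;0]$. Lemma \ref{pairs}(d) gives the following.

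\textbf{(P4)} Every point of $I\setminus Q$ has a neighbourhood in which all pairs are unsplit and not simple.

A \emph{fork} is a node with two children, both simple. Every tree that branches contains a fork. If there are no forks at all, then every class is countable by (P4). So we assume that forks exist.

\begin{lemma}\label{fork}
There is a unique triple $(k,d,\eta)$ with $k\ge1$, $1\le d\le N-1$ and
\[
1-\beta=[(N-1)^kd;\eta],\qquad |\eta|<2\beta c .
\]
Up to a common sign, the children of any fork have midpoints $[(N-1)^kd;\mu_1]$ and $[\bar1\,0^k;\mu_0]$. These two words lead to a leaf $(\mu_1,\ep)$ and to a split pair $(\mu_0,\ep)$, where
\[
\mu_1-\mu_0=\eta,\qquad |\mu_0|,|\mu_1|<\beta c .
\]
Put $j=k+1$. Then every unsplit pair $(m,e)$ that is not simple has $q^{j+1}e<E$.
\end{lemma}
\begin{proof}
The children have midpoints $r$ and $r-1$ with $0<r<1$. Up to sign, Lemma \ref{pairs} gives
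\[
r=[(N-1)^kd;\mu_1],\qquad 1-r=[(N-1)^{k'}d';\mu'],
\]
with $k\ge k'$ and $|\mu_1|,|\mu'|<\beta c$. If $k'\ge1$, both numbers exceed $1/2$, so $k'=0$. If $k=0$, then $q$ is within $2\beta c$ of an integer, contrary to \eqref{num}. If $d'\ge2$, then $q>N+1-\beta c$, again contrary to \eqref{num}. So $k\ge1$ and $d'=1$.

Put $\mu_0=-q^k\mu'$. The pair $(\mu_0,\ep)$ is split, and its ends have modulus less than $4E/3<M$, so the $k$ zeros are admissible. Either Lemma \ref{pairs}(c) applies to this pair, or $|\mu_0|\le\ep-c$. In both cases $|\mu_0|<\beta c$. Subtracting the two midpoints gives the formula for $1-\beta$.

Two triples with the same $k$ clearly coincide. If two triples had different $k$, the one with smaller $k$ would have $\eta\ge\beta(1-2\beta c)>2\beta c$. Finally, a tree that branches has depth at least $j+1$, which gives the last claim.
\end{proof}

We say that the fork \emph{ends} at the depth of $(\mu_1,\ep)$, and we call it \emph{wide} if $\ep\ge c$. For a wide fork, Lemma \ref{pairs}(b),(e) give
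\begin{equation}\label{wide}
d=N-1,\qquad \mu_1>\ep-c\ge|\mu_0|,\qquad 0<\eta<2\mu_1 .
\end{equation}
Note that $\beta$ is one of the numbers $\beta_{k,d}$ exactly when $\eta=0$.

\begin{proof}[Proof of the upper bound in {\rm(1)}]
Here $\eta=0$, so no fork is wide. Let $P$ be a finite subset of a class in which all pairs are unsplit and not simple. Follow the pair with ends $\min P$ and $\max P$ to the pair $(\mu_0,\ep)$ of a fork. This takes at least $j+1$ digits. By Lemma \ref{pairs}(e), it maps $P$ to a subset of a class inside $(-c,c)\setminus\{0\}$. By Lemma \ref{pairs}(d), the positive and the negative part of this image have the same property as $P$.

By induction, $P$ is covered by $2^l$ intervals of length $\beta^{l(j+1)}$ for every $l$. By (P4), every class therefore has dimension at most $\log2/((k+2)\log q)$.
\end{proof}

From now on $\eta\ne0$. We show that every class is countable, first when no fork is wide. Call a word or a code \emph{short} if it contains neither $(N-1)^{j+1}$ nor its negative.

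\begin{lemma}\label{disjoint}
Suppose that no fork is wide. Let $t\sim t'$ lie in $[-\frac12,\frac12]$, and put $m=(t+t')/2$ and $e=(t-t')/2$. Let $u$ and $v$ be short words of the same length, admissible for $m$ and $e$ respectively. Then $u_iv_i=0$ for all $i$, and $u+v$ and $u-v$ are short words admissible for $t$ and $t'$ respectively.
\end{lemma}
\begin{proof}
Let $m_n,e_n$ be the remainders along $u,v$. We prove by induction that $m_n+e_n\sim m_n-e_n$ and that, if a further digit follows, $\min(|m_n|,|e_n|)<\beta c$. This bound forces the next digit of the smaller remainder to be $0$. The next digit of the larger one is admissible for both ends of the pair they form. So the equivalence passes to $n+1$, and only the bound needs proof.

Suppose that it first fails at $n$, say $\beta c\le|e_n|\le|m_n|$. The digit $u_{n+1}$ gives a child of half-width at least $c$, which is a leaf because $qc>E$. By Lemma \ref{pairs}(b), up to sign, $u_{n+1}=N-1$ and $m_{n+1}>0$.

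Let $u_{s+1}\dots u_{n+1}$ be the maximal run of digits $N-1$ ending there. Its length is at most $j$, and $m_s,\dots,m_n>(N-1)\beta>1/2$. Hence $s\ge1$, and $m$ had the larger remainder at times $s-1,\dots,n$.

By (P1), the pair $(m_{s-1},|e_{s-1}|)$ admits both $u_s$ and $u_s+1$. Its children have half-width $|e_s|\ge\beta^jc$, so they are simple by Lemma \ref{fork}. Thus it is a wide fork, a contradiction.

Finally, if $u_n\ne0$ then $|e_n|<c$, so $|v_{n+1}|\le1$. The same holds with $u$ and $v$ exchanged. A run of digits $\pm(N-1)$ in $u\pm v$ therefore comes from just one of the two words.
\end{proof}

\begin{lemma}\label{persist}
There is $L$ such that every $x$ with $0<|x|<\beta/2$ has a short code in which $L$ consecutive zeros never occur after the first nonzero digit.
\end{lemma}
\begin{proof}
Fix a small $\gamma>0$. We write digits successively and maintain two properties. First, the current remainder $r$ has $|r|\le1/2$. Second, if $|r|>\beta(1-\gamma)$, then the last digit can be moved by $\operatorname{sgn}r$ without leaving $D$.

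Let $b$ be an integer nearest to $qr$, and put $\rho=qr-b$. Note that $|qr|<N-1$. If $b=0$ or $|\rho|\ge\gamma$, write $b$. Otherwise suppose that $b>0$, the other case being symmetric. Raise the last digit by $1$, so that the remainder becomes $r-1$, and continue as follows.
\begin{itemize}
\item If $b=1$, write $\overline{(N-1)}{}^{\,k}\,\bar d$. The remainder is then $q^k\rho-\eta$.
\item If $b\ge2$, write $b-N$ or $b-N-1$. The respective remainders are $\rho-(q-N)<0$ and $\rho+N+1-q>0$, both of modulus at least $c-\gamma$. Choose one of modulus at most $1/2$.
\end{itemize}
Since $0<|\eta|<0.54\beta$, both properties are preserved if $\gamma$ is small. Every step that writes a nonzero digit leaves a remainder of modulus at least $\gamma$, so the runs of zeros are bounded.

All remainders along the final code have modulus at most $1-\beta+\beta\gamma$. A block $(N-1)^{j+1}$ must be preceded by a remainder greater than $[(N-1)^j;\beta]\ge1-\beta+\beta^j(\beta-\eta)$. So the code is short for small $\gamma$.
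\end{proof}

\begin{lemma}\label{narrow}
If no fork is wide, every class is countable.
\end{lemma}
\begin{proof}
Let $A(x)$ be the set of $n$ such that some short word of length $n$, admissible for $x$, ends in a nonzero digit. Let $t^0,t^1,\dots$ be finitely many distinct equivalent points in a subinterval of $[-\frac12,\frac12]$ of length less than $\beta$. Put $m_{ab}=(t^a+t^b)/2$ and $e_{ab}=(t^a-t^b)/2$. By Lemma \ref{disjoint}, $A(m_{ab})\cap A(e_{ab})=\emptyset$. By Lemma \ref{persist}, some set $W$ of $L$ consecutive integers meets every $A(e_{ab})$ with $a\ne b$.

We claim that the sets $A(e_{0a})\cap W$ are distinct. Given $a\ne b$, take $n\in W\cap A(e_{ab})$ and a word $v$ witnessing this. Choosing nearest digits gives a short word $u$ of length $n$ admissible for $m_{ab}$. Then $w^a=u+v$ and $w^b=u-v$ are short, are admissible for $t^a$ and $t^b$, and have opposite nonzero last digits.

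Let $w^0$ be the admissible word of $t^0$ with the same moduli. Say its last digit agrees with that of $w^a$. The words $(w^0+w^a)/2$ and $(w^0-w^b)/2$ are admissible for $m_{0a}$ and $e_{0b}$. They are short, because they arise from $w^a$ and $-w^b$ by replacing some digits by $0$. Hence $n\in A(m_{0a})$ and $n\in A(e_{0b})$, so $n\in A(e_{0b})\setminus A(e_{0a})$. This proves the claim.

So there are at most $2^L$ such points, and each class meets $[-\frac12,\frac12]$ in a finite set. Every $t\ne\pm M$ has a remainder in $[-\frac12,\frac12]$, so (P2) finishes the proof.
\end{proof}

It remains to treat the case in which a wide fork exists. The forks are then very rigid.

\begin{lemma}\label{rigidfork}
Suppose that some fork is wide. Then $q^j\eta>0.29$, and every fork is wide and has the following properties.

{\rm(i)} We have $\ep=\beta(1+\ep_0)$ with $|\ep_0|<\beta^{j+1}E$. The digit $1$ takes $(\ep,\mu_1)$ to a leaf $(\ep_0,q\mu_1)$ with ends in $(-c,c)$.

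{\rm(ii)} Every pair $(\mu,\ep)$ of this half-width that is obtained from a split pair by the digit $0$ has $|\mu|<\beta^jE$.
\end{lemma}
\begin{proof}
Since $d=N-1$, we have
\begin{equation}\label{c}
c=\beta-\beta^j(M-\eta)=[1\,0^{j-1};\eta-M].
\end{equation}
We begin with an observation.

$(*)$ Let $(\mu,\ep)$ be split, with $\ep-|\mu|<c$ and $\ep+|\mu|>\beta$. Then the digit $1$ takes its flip to a leaf $(\ep_0,q|\mu|)$ with ends in $(-c,c)$, where $\ep_0=q\ep-1$. Moreover $|\ep_0|<\beta^{j+1}E$, and hence $\ep>c$ by \eqref{c}.

Indeed, $1<q(\ep+|\mu|)<1+2c$ and $q(\ep-|\mu|)<1$, so the first assertion follows from Lemma \ref{pairs}(b). If $\ep_0\ne0$, the flip of that leaf is not simple by Lemma \ref{pairs}(d), and Lemma \ref{fork} gives the bound.

Now take a wide fork. By \eqref{wide}, $\ep-\mu_1<c<\ep+\mu_1$. Suppose that $\ep+\mu_1\le\beta$. By \eqref{c}, the word $1\,0^{j-1}$ takes $(\ep,\mu_1)$ to an unsplit pair with ends $-M+x$ and $-M+y$, where
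\[
0\le x<\eta,\qquad y-x=2q^j\mu_1>q^2\eta .
\]
Append digits $-(N-1)$ up to the first $i$ with $q^iy>M$. Then $q^iy\le qM$, so $q^ix<\beta M$. We reach a leaf with an end of modulus greater than $M(1-\beta)=(N-1)\beta\ge2c$. This contradicts Lemma \ref{pairs}(c). So $\ep+\mu_1>\beta$, and $(*)$ gives (i).

For (ii) let $\mu\ne0$. By Lemma \ref{pairs}(e), $(1-\ep,|\mu|)$ is an unsplit pair, and its midpoint is $[(N-1)^j;\eta-q^{j-1}\ep_0]$. Before the end of this word all midpoints exceed $\beta$, so none of them belongs to a leaf. The tree thus has depth at least $j$, and $q^j|\mu|<E$.

By \eqref{wide}, \eqref{c}, (i) and (ii),
\[
q^j\eta>q^j(\ep-c-|\mu_0|)>M-\eta-(1+\beta^2)E .
\]
With \eqref{num} and $j\ge2$ this gives $q^j\eta>0.9\,(0.73-0.4)>0.29$.

Finally, suppose that some fork has $\ep<c$. One of its two midpoints satisfies $|\mu_i|\ge\eta/2$, so $q^{j+1}|\mu_i|>E$. The flip $(\ep,|\mu_i|)$ is then simple, and $\ep+|\mu_i|>\beta$. Now $(*)$ gives $\ep>c$, a contradiction.
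\end{proof}

\begin{lemma}\label{broad}
If some fork is wide, every class is countable.
\end{lemma}
\begin{proof}
Otherwise some $t\notin Q$ is an accumulation point of its class. By (P4), fix $t'\sim t$ such that the pair with ends $t,t'$ is unsplit and not simple.

Take admissible words of $t$ and $t'$ of length $n$ with the same moduli, and let $r,r'$ be the remainders. If $|r|\ne|r'|$, call the pair with ends $|r|,|r'|$ a \emph{descendant at time $n$}. A \emph{knot at time $n$} is a fork in the tree of a descendant that ends at time $n$.

Choose $t''\sim t$ very close to $t$, and let $z=(t+t'')/2$. All forks of the pair with ends $t,t''$ end with half-width in $[c,E)$. Hence they all end at one depth $p$, with one half-width $\ep''$, and no node is deeper. We may assume that $p$ exceeds the time of some knot.

\emph{Step 1: the pair $t,t''$.} A split pair in this process at a time $s\le p-2$ has ends of modulus less than $\beta c$, so it admits only the digit $0$. Hence $t$, $t''$ and $z$ have the same admissible words of length less than $p$. Each such word, of length $s$, gives a pair of half-width $\beta^{p-s}\ep''$. These pairs satisfy:
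\begin{itemize}
\item[(A)] If the pair is split, its midpoint has modulus less than $\beta^{p-s+j}E$.
\item[(B)] If $s\ge p-j$ and both ends lie in $[-\beta,\beta]$, the pair is split.
\end{itemize}
For (A), continue by zeros to time $p$ and apply Lemma \ref{rigidfork}(ii). For (B), an unsplit pair would not be simple, by Lemma \ref{pairs}(d). This contradicts Lemma \ref{fork}, since $q\ep''>E$.

\emph{Step 2: the last knot.} Take a knot whose time $n<p$ is as large as possible, and put $a=p-n$. Let $\mu_0,\mu_1,\ep_0$ refer to this knot. Changing all signs if necessary, $t$ has admissible words $W_0,W_1$ of length $n$, with $W_0$ ending in $0$, whose remainders are
\begin{equation}\label{rem}
\sigma\beta+\xi\quad\text{and}\quad\sigma\beta+\xi+\eta,\qquad\text{where }\sigma=\pm1,\quad \xi=\mu_0+\sigma\beta\ep_0 .
\end{equation}
By Lemma \ref{rigidfork}, $|\xi|<0.4\beta^j$.

If $\mu_0\ne0$, Lemma \ref{pairs}(e) gives a descendant at time $n-1$, of half-width $\beta|\mu_0|$, that is not simple. If $\ep_0\ne0$, the flip of $(\ep_0,q\mu_1)$ is a descendant at time $n+1$ that is not simple. Each of these produces a knot later than $n$, and hence at a time at least $p$. Therefore $q^a|\mu_0|<E$ and $q^a\beta|\ep_0|<E$.

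It follows that $|q^a\xi|<2E<M$, so $W_0\sigma0^{a-1}$ is admissible for $t$. It is also admissible for $t''$. This is clear if $a\ge2$. If $a=1$, it holds because the pair at time $p-1$ has an end of modulus greater than $0.8\beta$ and so is unsplit.

The resulting pair at time $p$ is split, so $|q^a\xi|>\frac23\ep''>0.6\beta$ by Lemma \ref{pairs}(a). Hence $a\ge j$. In particular the last digit of the word is $0$. By Lemma \ref{rigidfork}(ii), the remainder $X$ of $z$ after this word satisfies
\[
|X|<\beta^jE .
\]
The remainders of $z$ after $W_0$ and $W_1$ are given by \eqref{rem}, with $\xi'=\beta^aX$ in place of $\xi$.

\emph{Step 3: the case $a=j$.} By Lemma \ref{rigidfork}(i), the remainder of $t$ after $W_1\sigma$ lies in $(-c,c)$. By (P1), so does that of $t''$. Now (B) and (A) give $|q(\xi'+\eta)|<\beta^{2j-1}E$. Thus $q^j\eta<2\beta^jE<0.08$, contrary to Lemma \ref{rigidfork}.

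\emph{Step 4: the case $a>j$.} Change the last digit of $W_0$ to $\sigma$, and append $j$ digits $-\sigma(N-1)$. The remainder of $z$ at time $n+j$ is then $q^j\xi'-\sigma\eta$. If the corresponding pair were split, (A) would give $q^j\eta<2\beta E<0.24$, which is false. So it is unsplit.

By Lemma \ref{pairs}(a), its ends have modulus less than $\frac43(\eta+\beta^{j+1}E)<\beta$. It is therefore not simple, and its tree contains a fork ending at time $p$. The two final midpoints of this fork differ by $\eta$ and have modulus less than $\beta c$. Subtract $X$ from them and multiply by $-\sigma$. One of the two then gives a word $u$ of length $a-j$ with
\[
\eta=[u;\zeta],\qquad \eta/2\le|\zeta|<\beta c+\beta^jE<0.39\beta .
\]
Since $0<q\eta<1$, we have $u_1\in\{0,1\}$, so $\sigma+u_1\in D$.

The word $W_1(\sigma+u_1)u_2\dots u_{a-j}$ has length $p-j$ and is admissible for $z$, with remainder $\zeta+\beta^jX$. The ends of the corresponding pair lie in $[-\beta,\beta]$. By (B) and (A), $|\zeta+\beta^jX|<\beta^{2j}E$. Hence $q^j\eta<4\beta^jE<0.16$, again contrary to Lemma \ref{rigidfork}.
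\end{proof}

Lemmas \ref{narrow} and \ref{broad}, with Corollary \ref{cor}(1), show that $\T$ is countable in part (2). It is infinite because it contains $\Ss$. This completes the proof of Theorem \ref{th:main}.

\section{Final remarks}

The hypothesis $N\ge3$ in Theorem \ref{th:main}(2) cannot be dropped. Let $N=2$, and let $\beta=0.38485\dots$ satisfy
\[
1=2\beta+\beta^2+\beta^3+\beta^4+\beta^6 .
\]
Then $\beta_{4,1}<\beta<\beta_{3,1}$ and $c=0.3743\dots$. The equation says that the words $0100000$ and $1\bar1\bar1\bar1\bar10\bar1$ have the same value.

For $s=\pm1$, let $s(w)$ denote the word $w$ multiplied digitwise by $s$. Consider the following six words of length $16$:
\begin{align*}
&01000\,s\,00\;s(V),\quad 1\bar1\bar1\bar1\bar1\,s\,\bar10\;s(V),&&V\in\{01000010,\ 1\bar1\bar1\bar1\bar1000\},\\
&0100\;s(1\bar1\bar1\bar1\bar1\,V'),&&V'\in\{1\bar100010,\ 0111111\}.
\end{align*}
By the relation above, they have a common value $w_s$. Let $X\subset(0.144,0.152)$ be the attractor of the two maps $x'\mapsto w_s-s\beta^{16}x'$. Its dimension is $\log2/(16\log q)$.

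For $x=w_s-s\beta^{16}x'\in X$, all six words are admissible with remainder $-sx'$. Along them, the changes permitted by (P1) occur only at positions $1$, $5$, $9$ and $10$, and they lead to prefixes of words in the list. Wherever else a digit could be moved within $D$ in the direction of the remainder, that remainder has modulus less than $0.37<c$. So the list is complete.

The moduli of these words do not depend on $s$. As in the proof of Theorem \ref{th:main}(1), it follows that $X\subseteq\T$. Thus $\dim_H\T>0$, although $\beta>\alpha_c$ and $\beta$ is none of the numbers $\beta_{k,1}$.

Two questions are left open. By Theorem \ref{th:trans}, both concern only algebraic $\beta$.

\medskip
\noindent\textbf{Problem.} For $N=2$, which $\beta\ge\alpha_c$ make $\T$ uncountable? For general $N$, is $\dim_H\T=\dim_H\Ss$ for every $\beta\in(1/(N+1),\alpha_c)$?

\end{document}
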